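\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\JJ}{\mathbb J}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathsf p}
\newcommand{\ee}{\mathsf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Breaking of Long Wavelength Ion-Acoustic Radiation by a Single Langmuir Soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that one Langmuir soliton in a long periodic box transfers ion-acoustic energy to short wavelengths. For almost every soliton velocity and suitably prepared data, radiation of small amplitude $A$ and wavevector $k$ obeys two dispersive Burgers equations over times of order $1/(Ak^2)$. On this time scale the threshold for transfer is $A\sim k$. Above it a harmonic wave steepens towards a gradient catastrophe, whose time and spectrum we find explicitly. The soliton survives for all time.
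\end{abstract}
\maketitle

\section{Introduction}

Intense Langmuir waves collect into solitons, which then live in a bath of ion-acoustic radiation. How long this state lasts depends on the flow of energy to short wavelengths, where damping would remove it. In the Zakharov equations \cite{zak} ion sound is linear and cannot generate shorter waves by itself. Any such flow must be mediated by the Langmuir field.

Erichsen, de Oliveira and Rizzato \cite{eor} isolated the simplest case: one soliton and one harmonic $n=2A\cos kx$, with wavelength much longer than the soliton. In simulations with $k=0.0257$ they saw no transfer for $A\ll0.1$, gradual transfer for $A\sim0.1$, and fast transfer with destruction of the soliton for larger $A$. They related the transfer to chaotic oscillations of the soliton width. Three questions remain. Can the transfer be derived from the equations? How does its threshold depend on $k$? Must the soliton be damaged?

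We answer these questions for long waves and a moving soliton. The variable that matters turns out to be the position of the soliton. A sound wave that crosses the soliton accelerates it and makes it radiate. As a result the transmitted wave is advanced by a distance that depends on the soliton velocity. That velocity depends on the local height of the wave, so crests and troughs are advanced by different amounts. In a periodic box these differences accumulate, and the wave steepens. A weak reflected wave also goes around the box, and it produces dispersion.

We prove that this picture describes exact solutions during the roughly $1/(Ak)$ crossings needed for the wave to change shape. For $A=\mu k^\alpha$ and $k\to0$, the energy stays in the fundamental if $1<\alpha<2$. If $1/2<\alpha<1$, a finite fraction of it spreads over all harmonics, and the spectrum develops a $j^{-8/3}$ tail at an explicit breaking time. Both the amplitude and the total energy of the radiation tend to zero, and the soliton is never destroyed.

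Several earlier works are close to ours. Sound emission by an accelerated soliton was studied in Ref.~\cite{kaw}, and Newton's law for Schr\"odinger solitons in a prescribed slowly varying potential was justified in Ref.~\cite{fgjs}. For the Zakharov equations there are proofs of orbital stability \cite{ab}, of the absence of internal modes for small solitons \cite{mr}, of upper bounds on Sobolev norms \cite{et}, and of the existence of quasiperiodic tori \cite{tori}. These results do not show that transfer occurs, and we know of no earlier derivation of the steepening described here. Burgers breaking with the exponent $8/3$ was found in the Fermi--Pasta--Ulam--Tsingou chain, where the medium itself is nonlinear \cite{gmpr}; Ref.~\cite{bcm} reviews the rigorous results there. Our expansion is of Poincar\'e--Lindstedt type, organized as in the parametrization method \cite{cfl}. Absorbing losses with a very accurate approximate solution is a standard device \cite{gre}, and our error estimate is based on the classical adiabatic invariance of wave action \cite{whi}.

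Section II collects the basic equations. In \S III we derive a reduced model to all orders. In \S IV we state the theorem, solve the model, and prove that the full equations follow it. Section V summarizes the results and their limits.

\section{Basic equations and analytical tools}

We consider
\begin{equation}
i\partial_tE+\partial_x^2E=nE,\qquad \partial_t^2n-\partial_x^2n=\partial_x^2|E|^2
\label{zak}
\end{equation}
with period $L=2\pi/k$. Smooth data give global smooth solutions \cite{bou}. We split $n=r_++r_-$, where $\partial_tr_\pm\pm\partial_x(r_\pm+|E|^2/2)=0$, and write $U=(E,r_+,r_-)$. The norm of $H^1\times L^2\times L^2$ is $\|\cdot\|$, and $\la\cdot,\cdot\ra$ is the real $L^2$ product. The integrals of $r_\pm$ are conserved, and so are
\begin{gather*}
H=\int |E_x|^2+n|E|^2+r_+^2+r_-^2,\\
P=\int {\rm Im}(\bar EE_x)+r_+^2-r_-^2,\qquad N=\int|E|^2 .
\end{gather*}
Pass to the variable $y=x-X(t)$ and remove a phase $e^{i\theta(t)}$ from $E$. With $c=\dot X$ and $\lambda=\dot\theta$, the equations become
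\begin{equation}
U_t=\JJ\nabla(H-cP+\lambda N)(U),\qquad \JJ=\tfrac12{\rm diag}(-i,-\partial_y,\partial_y).
\label{ham}
\end{equation}
Here $\JJ\nabla P=-U_y$ and $\JJ\nabla N=(-iE,0,0)$. The symplectic form is $\Omega(z,w)=\la\JJ^{-1}z,w\ra$, where $\partial_y^{-1}$ annihilates constants. It satisfies
\begin{equation}
|\Omega(z,w)|\le CL\|z\|\|w\|,\qquad |\Omega(z,w)|\le C\sqrt L\,\|z\|\,|w|_1,
\label{om}
\end{equation}
with $|w|_1=\|w_E\|_{L^2}+\|w_+\|_{L^1}+\|w_-\|_{L^1}$. Constants never depend on $L$.

The soliton with $N=M$ and velocity $|c|<1$ is the stationary solution $Q_c$ of Eq.~(\ref{ham}) given by
\begin{equation}
E=e^{icy/2}\phi,\qquad r_\pm=-\frac{\phi^2}{2(1\mp c)},\qquad \phi=\sqrt{2(1-c^2)}\;\xi\,{\rm sech}\,\xi y,
\end{equation}
where $\xi=M/[4(1-c^2)]$ and $\lambda=\lambda_c=\xi^2+c^2/4$. Its ion content and its inertial mass are
\begin{equation}
q_\pm(c)=\int r_\pm=-\frac M{2(1\mp c)},\qquad m(c)=\frac{dP(Q_c)}{dc}=\frac M2+\frac{M^3(1+5c^2)}{12(1-c^2)^4}.
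\end{equation}
In the box, localized functions are cut off smoothly at $|y|\sim L/4$. The errors are smaller than any power of $k$, and we suppress them.

Fix $M>0$ and $|c_0|<1$, and put $Q=Q_{c_0}$ and $G=H-c_0P+\lambda_{c_0}N$. On the line, with $z_E=e^{ic_0y/2}(a_1+ia_2)$, completing squares gives
\[
\tfrac12\la\nabla^2G(Q)z,z\ra=\la L_1a_1,a_1\ra+\la L_2a_2,a_2\ra+\sum_\pm(1\mp c_0)\int\Big(z_\pm+\frac{\phi a_1}{1\mp c_0}\Big)^2,
\]
where $L_1=-\partial_y^2+\xi^2-6\xi^2{\rm sech}^2\xi y$ and $L_2=-\partial_y^2+\xi^2-2\xi^2{\rm sech}^2\xi y$. We use the following facts \cite{wei}. The kernels of $L_1$ and $L_2$ are spanned by $\phi'$ and $\phi$, and $\la L_1^{-1}\phi,\phi\ra\ne0$. The operators are coercive in $H^1$ on $\{\phi,\phi'\}^\perp$ and $\{\phi\}^\perp$, respectively. Hence
\begin{equation}
\la\nabla^2G(Q)z,z\ra+C\la\nabla N(Q),z\ra^2\ge C^{-1}\|z\|^2
\label{coer}
\end{equation}
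whenever
\begin{equation}
\la z_E,e^{ic_0y/2}\phi'\ra=\la z_E,ie^{ic_0y/2}\phi\ra=0 .
\label{orth}
\end{equation}
A partition of unity varying on the scale $L$ transfers (\ref{coer}) to large boxes, because far from the soliton the form is positive definite. Conservation of $G$ and $N$ then gives orbital stability in the usual way, uniformly in $L$. A solution starting at a small distance $\eta$ from $Q$ stays within $C\eta$ of $Q$ forever, up to translation and phase.

Put $b_\pm=\pm1-c_0$ and $\sigma_\pm=(1\mp c_0)/(1\pm c_0)$. We assume that the Doppler factor $\sigma_+$ is Diophantine: for some $C$,
\begin{equation}
|j\sigma_+-l|\ge C^{-1}|j|^{-C}\qquad(j,l\in\mathbb Z,\ j\neq0).
\label{dio}
\end{equation}
This holds for almost every $c_0$, and it implies the same property for $\sigma_-$. The amplitude of the radiation is
\begin{equation}
A=\mu k^\alpha,\qquad \mu>0,\quad \tfrac12<\alpha<2 ,
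\label{amp}
\end{equation}
so that its norm, of order $\eta=A\sqrt L$, tends to zero with $k$.

\section{Collective variables and reduced model}

Our collective variables are $F=(F_+,F_-,\kappa)$. The $F_\pm(s)$ are real $2\pi$-periodic wave profiles, and $\kappa$ is a shift of the mean soliton velocity.

A \emph{polynomial} in $F$ is a sum of monomials of bounded degree in $\kappa$ and the Fourier coefficients $F_{\pm,j}$, with coefficients growing at most as a power of the indices. Its values may be numbers, smooth functions of $s\in\mathbb R$, or Schwartz functions of $y$. In the last two cases the growth condition applies to every seminorm. A \emph{series} is a formal power series in $k$ and $F$ with such terms, graded by total degree. A monomial has \emph{weight} $(j,l)$ if the indices of its $F_+$ factors add up to $j$ and those of its $F_-$ factors add up to $l$.

We look for an evolution law
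\begin{equation}
F_t=k\VV(F),\qquad \VV_\pm=-(b_\pm-\kappa)F_\pm'+kW_\pm .
\label{flow}
\end{equation}
We require $\VV_\kappa$ to have weight $(0,0)$, and the coefficients of $e^{ijs}$ in $W_+$ and $W_-$ to have weights $(j,0)$ and $(0,j)$. The flow then commutes with separate translations of the two profiles. Let $\DD$ denote differentiation along $\VV$, so that $\partial_t=k\DD$. Its lowest order part $\DD_0$ multiplies a monomial of weight $(j,l)$ by $-i(jb_++lb_-)$.

Let $\Theta(y)$ be a smooth step, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$. For $|y|\le L/2$ we set
\begin{equation}
\begin{gathered}
r_\pm=R_\pm(y)+\Theta f_\pm(ky)+(1-\Theta)f_\pm(2\pi+ky),\\
f_\pm(s)=F_\pm(s+\Xi)+kh_\pm(s),\qquad (E,R_+,R_-)=Q_c+kZ,\\
c=c_0+\kappa+\DD\Xi,\qquad \lambda=\lambda_c-F_+(\Xi)-F_-(\Xi)+k\lambda_1 .
\end{gathered}
\label{ans}
\end{equation}
Here $Z$ is localized, and $\Xi/k$ is the oscillating displacement of the soliton. The $h_\pm$ need not be periodic, but $r_\pm$ is. Equation (\ref{ham}) holds if
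\begin{gather}
ik\DD E+E_{yy}-icE_y-(\lambda+r_++r_-)E=0,\label{i1}\\
k\DD R_\pm+(\pm1-c)\big\{\partial_yR_\pm+k\Theta'[h_\pm(ky)-h_\pm(2\pi+ky)]\big\}\pm\tfrac12\partial_y|E|^2=0,\label{i2}\\
\DD h_\pm+(\pm1-c)h_\pm'+W_\pm(s+\Xi)=0 .\label{out}
\end{gather}
We also impose $N=M$. In Eqs.~(\ref{i1}) and (\ref{i2}) every function of $ky$ multiplies a localized function and is replaced by its Taylor series. These two equations hold identically at $k=0$, so we divide them by $k$.

We solve for $Z,\lambda_1,\Xi,\VV_\kappa,h_\pm,W_\pm$ by induction on the degree. None of these series will depend on the means of $F_\pm$, and each of their monomials will contain a nonzero harmonic. Both properties pass from one degree to the next, because a soliton on a constant background is an exact solution and all choices below are linear. Suppose that the terms of degree less than $d$ are known.

\emph{Near the soliton.} Put $a=\DD c$ and $g_\pm=h_\pm(0)-h_\pm(2\pi)$. Put also $\tilde Z=Z+(0,\Theta g_+,\Theta g_-)$ and $\tilde\lambda=\lambda_1+h_+(2\pi)+h_-(2\pi)$. The terms of degree $d$ of these quantities satisfy
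\begin{equation}
a\,\partial_cQ-\JJ\big[\nabla^2G(Q)\tilde Z+\tilde\lambda\nabla N(Q)\big]=\Sigma ,
\label{inner}
\end{equation}
with a known Schwartz source $\Sigma$. Pairing with $\nabla P(Q)$ and $\nabla N(Q)$ gives
\begin{equation}
m(c_0)a=\la\nabla P(Q),\Sigma\ra,\qquad \la\nabla N(Q),\Sigma\ra=0 .
\label{solv}
\end{equation}
The first relation defines $a$. The second is automatic. Indeed, the imaginary part of the integral of $\bar E/k$ times the left side of Eq.~(\ref{i1}) is $\DD N/2$, and for the terms already constructed $N-M$ has degree at least $d+1$.

Integrating the ion components of Eq.~(\ref{inner}) from $-\infty$ determines $g_\pm$ and expresses $Z_\pm$ through $Z_E$. What remains is one equation for $L_1$ and one for $L_2$, whose solvability conditions are exactly (\ref{solv}). We take the Schwartz solutions orthogonal to the kernels. Since $\la L_1^{-1}\phi,\phi\ra\neq0$, a unique $\tilde\lambda$ enforces $N=M$ at the next degree.

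\emph{Soliton motion.} At degree $d$ we have $a=\VV_\kappa+\DD_0^2\Xi+{}$known terms. We assign the monomials of weight $(0,0)$ to $\VV_\kappa$ and solve for $\Xi$ on the others, using (\ref{dio}).

\emph{Away from the soliton.} For a monomial of weight $(j,l)$, Eq.~(\ref{out}) reads
\[
b_+h_+'-i(jb_++lb_-)h_++W_+=\text{known terms},\qquad h_+(0)-h_+(2\pi)=g_+ .
\]
If $l\ne0$ we take $W_+=0$. The solution is unique and involves the divisor $1-e^{-2\pi il\sigma_-}$. If $l=0$ we take $h_+(0)=0$, and exactly one multiple $W_+$ of $e^{ijs}$ gives the required jump. The other sign is treated alike. By (\ref{dio}) all coefficients grow at most polynomially, and the induction is complete.

We now compute the leading terms of $\VV$. At $k=0$, Eq.~(\ref{inner}) holds to all orders in $F$, with $c$ in place of $c_0$ and with $\Sigma=(-iy(F_+'+F_-')(\Xi)E,0,0)$. Pairing with $\nabla P$ and integrating the ion components gives
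\begin{equation}
m(c)\DD c=-M(F_+'+F_-')(\Xi),\qquad (\pm1-c)g_\pm=-\DD q_\pm(c).
\label{newton}
\end{equation}
Therefore
\begin{equation}
g_\pm=-\Delta_\pm(c)\,(F_+'+F_-')(\Xi),\qquad \Delta_\pm(c)=\frac{M^2}{2(1\mp c)^3m(c)} .
\label{jump}
\end{equation}
The length $\Delta_\pm$ is the advance of the wave in one crossing.

First, $\VV_\kappa$ vanishes at $k=0$. Let $\partial$ be the derivation generated by a common translation of $F_+$ and $F_-$. Multiply the first of Eqs.~(\ref{newton}) by $1+\partial\Xi$ and take the part of weight $(0,0)$. The right side is $-M\partial[(F_++F_-)(\Xi)]$ and contributes nothing. Suppose that $\VV_\kappa$ starts at degree $d$. Through that degree, the translational part of $\DD$ contributes $-P(Q_c)\partial c$ after integration by parts, and this is also a $\partial$ derivative. Only $m(c_0)\VV_\kappa$ is left, so it is zero.

Next, multiply Eq.~(\ref{out}) by $e^{-ij(s+\Xi)}$ and integrate over $[0,2\pi]$. With $\hat h=\int e^{-ij(s+\Xi)}h_+ds$ we get
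\begin{equation}
2\pi W_{+,j}+[\DD+ij(b_+-\kappa)]\hat h=(1-c)g_+e^{-ij\Xi}.
\label{proj}
\end{equation}
At $k=0$ the term in $\hat h$ has no part of weight $(j,0)$. Thus $W_{+,0}=0$ at this order, by (\ref{newton}). For $j\ne0$, no quadratic monomial of weight $(j,0)$ contains a nonzero harmonic of $F_-$, so we may put $F_-=0$.

For this calculation drop the subscript $+$, evaluate profiles at $s=0$, and let $\mathring F$ be the profile minus its mean. To first order, $c-c_0-\kappa=M\mathring F/(bm)=-b\,\partial\Xi$. On weight $(j,0)$ we may replace $ij$ by $\partial$. To second order, minus the right side of Eq.~(\ref{proj}) is then
\begin{multline*}
b\Delta F'+(b\Delta'-\Delta)(c-c_0)F'+b\Delta[F''\Xi-\partial(F'\Xi)]\\
=\Big[b\Delta+(b\Delta'-\Delta)\kappa+\frac{M\Delta'}m\mathring F\Big]F' .
\end{multline*}
This is a translation plus a Burgers nonlinearity.

Finally we need the part of $W_+$ that is linear in $F_{+,j}$ and of first order in $k$. At this order the source in Eq.~(\ref{inner}) consists of fixed profiles multiplied by $F_+''(0)$, $h_\pm'(0)$ and $h_\pm'(2\pi)$. So $g_+$ is a combination of these five numbers with real coefficients independent of $j$. At lowest order,
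\[
h_+=\frac{ij\Delta_+}{2\pi}\,s\,e^{ijs}F_{+,j},\qquad h_-=-\frac{ij\Delta_-\,e^{-ij\sigma_+s}}{1-e^{-2\pi ij\sigma_+}}F_{+,j}.
\]
The mean of $h_-'(0)$ and $h_-'(2\pi)$ equals $\frac i2\sigma_+\Delta_-j^2\cot(\pi\sigma_+j)F_{+,j}$. It acts on the soliton as a uniform slope, so by (\ref{jump}) it enters $g_+$ with coefficient $-\Delta_+$. The difference of these two derivatives, the other three numbers, and the term in $\hat h$ give only real multiples of $ijF_{+,j}$ and of $j^2F_{+,j}$.

The multiples of $ijF_{+,j}$ are translations. Those of $j^2F_{+,j}$ must cancel, for the following reason. The series $k[G(U)-G(Q)]$ is conserved. It has no linear terms, because $\nabla G(Q)=0$, and it contains $|F_{+,j}|^2$ with coefficient $4\pi b_++O(k)$. The linear part of $\VV$ is diagonal, so its entries are purely imaginary.

The same calculation applies to $F_-$. Define, at $c=c_0$,
\begin{equation}
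\gamma_\pm=\frac{M\Delta_\pm'}{2\pi m},\qquad \beta_\pm=\frac{b_\pm\sigma_\pm\Delta_+\Delta_-}{4\pi},\qquad \KK_\pm e^{ijs}=i\beta_\pm j^2\cot(\pi\sigma_\pm j)\,e^{ijs},
\label{coef}
\end{equation}
with $\KK_\pm1=0$. We have shown that
\begin{equation}
\begin{aligned}
\VV_\pm&=-\nu_\pm F_\pm'-k\gamma_\pm F_\pm F_\pm'-k^2\KK_\pm F_\pm+O(kF^3,k^2F^2,k^3F),\\
\VV_\kappa&=k\mathcal Q(F_+,F_-)+O(kF^3,k^2F^2).
\end{aligned}
\label{model}
\end{equation}
Here $\mathcal Q$ is quadratic, and the speeds $\nu_\pm$ are affine functions of $\kappa$ and the means, with bounded coefficients. The coefficient $\gamma$ of the wave running against the soliton never vanishes, because $(1+c)^3m(c)$ has positive derivative for $c\ge0$.

Truncate all series at degree $d$, and call the resulting field $\UU(F)$. If $F=O(A)$ in every $C^p$, then
\begin{equation}
k\,D\UU\cdot\VV=\JJ\nabla\big(H-c(F)P+\lambda(F)N\big)(\UU)+O\big(\sqrt L\,(A+k)^d\big)
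\label{trunc}
\end{equation}
in the norm $\|\cdot\|$. The derivative of the remainder in a direction $\delta F$ obeys the same bound, multiplied by some $C^p$ norm of $\delta F$.

\section{Full equations versus the reduced model}

Apart from translations, Eqs.~(\ref{model}) predict that $u_\pm=F_\pm/A$ evolves in the slow time $\tau=Ak^2t$ according to
\begin{equation}
\partial_\tau u_\pm+\gamma_\pm u_\pm\partial_su_\pm+\frac kA\KK_\pm u_\pm=0 .
\label{burg}
\end{equation}
Our main result is that this prediction is correct.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (\ref{dio}) and (\ref{amp}), and fix smooth real $2\pi$-periodic profiles $u_\pm^0$. Suppose that for small $k$ the solutions of Eq.~(\ref{burg}) with these data exist on $[0,\tau_0]$, with $|\partial_su_\pm|$ bounded independently of $k$. Then there are constants $C,D$ and, for all small $k$, a smooth datum $U_k$ with the following properties.}

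\emph{(a) It is a soliton plus the prescribed radiation, up to a relative error $O(k)$. That is, for some $c_1=c_0+O(A)$ and $x_1=O(A/k)$,}
\[
\big\|U_k-Q_{c_1}(x-x_1)-A\big(0,u_+^0(kx),u_-^0(kx)\big)\big\|\le Ck\eta .
\]

\emph{(b) Every smooth solution of Eqs.~(\ref{zak}) starting within $L^{-2D}$ of $U_k$ stays within $C\eta$ of $Q$ for all time, up to translation and phase.}

\emph{(c) For each such solution there are a frame $X(t),\theta(t)$ and shifts $\vartheta_\pm(t)$ such that, for $0\le t\le T=\tau_0/(Ak^2)$,}
\begin{equation}
\big\|U(t)-Q-A\big(0,u_+(\tau,ky-\vartheta_+),u_-(\tau,ky-\vartheta_-)\big)\big\|\le C\Big(\sqrt k+\frac{k^2}A\Big)\eta .
\label{main}
\end{equation}

\subsection{Analysis of the reduced model}

The operators $\KK_\pm$ are skew-adjoint and commute with $\partial_s$, so they drop out of all $H^p$ energy estimates. The usual theory of the inviscid Burgers equation therefore applies uniformly in $k/A$, and we use three of its consequences. Smooth solutions exist for a time depending only on the data. All their $H^p$ norms stay bounded while the slope does. If a function bounded in every $H^p$ on $[0,\tau_0]$ solves the equation up to a small error $O(\delta)$ in every $H^p$, then the solution with the same data exists on $[0,\tau_0]$ and differs from it by $O(\delta)$.

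Take the harmonic data $u_\pm^0=\cos(s+s_0)$, which correspond to the standing wave $n=2A\cos(kx+s_0)$. If $\alpha<1$ the dispersion tends to zero. The solutions then converge to those of $u_\pm=\cos(s+s_0-\gamma_\pm\tau u_\pm)$, and the hypothesis of the theorem holds for every
\begin{equation}
\tau_0<\tau_*=1/\max|\gamma_\pm| .
\end{equation}
If $\alpha=1$, Eq.~(\ref{burg}) does not depend on $k$, and the hypothesis holds for some $\tau_0>0$.

If $\alpha>1$, drop the signs, take $s_0=0$, and put $\omega_j=(k/A)\beta j^2\cot(\pi\sigma j)$. Consider ${\rm Re}[e^{i(s-\omega_1\tau)}+a_2(\tau)e^{2is}]$, where $a_2'+i\omega_2a_2=-\frac i2\gamma e^{-2i\omega_1\tau}$ and $a_2(0)=0$. Since $\omega_2-2\omega_1=-2(k/A)\beta\tan\pi\sigma\neq0$,
\begin{equation}
|a_2|\le\frac Ak\,\frac{|\gamma|}{2|\beta\tan\pi\sigma|}.
\label{second}
\end{equation}
This function therefore solves Eq.~(\ref{burg}) up to $O(A/k)$. The hypothesis holds for every $\tau_0$, and $u$ is a single harmonic up to $O(A/k)$.

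We return to general profiles and prepare the proof of the theorem. Let $\ep=L^{-D}$, with $D$ large. We write $O_*(\ep^p)$ for a quantity bounded by $CL^{C_0}\ep^p$, where $C$ may depend on $D$ but \emph{the exponent $C_0$ does not}. For example, $T\le CL^4$ is $O_*(1)$.

\emph{Approximate solution.} Put $F_\pm=Av_\pm(\tau,s-\vartheta_\pm)$ and $\kappa=Av_\kappa$, with $\dot\vartheta_\pm=k\nu_\pm$. Start from $v=(u_+^0,u_-^0,0)$ and $\vartheta_\pm=0$. The truncated flow (\ref{flow}) becomes Eq.~(\ref{burg}) for $v_\pm$, together with $\partial_\tau v_\kappa=\mathcal Q(v_+,v_-)$, plus polynomial remainders of size $\delta_1=A+k+k^2/A$.

We solve this system by iteration, evaluating the remainders on the previous iterate. Each step gains a factor $\delta_1$ in every $H^p$. For large $d$, finitely many steps give an $F(t)$ such that $\UU(F(t))$ solves Eq.~(\ref{ham}) up to $\ep^3$. Moreover $v_\pm=u_\pm+O(\delta_1)$, and $\partial_t^pF=O(Ak^p)$ in every smooth norm.

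Let $U_k$ be $\UU(F(0))$ centered at $x_1=\Xi(F(0))/k$. Statement (a) follows from (\ref{ans}), and (b) follows from orbital stability. By (\ref{ans}), the field $\UU(F(t))$ satisfies (\ref{main}). It remains to show that an exact solution $U$ as in (b) stays close to it.

Add constants of norm $O(\ep^2)$ to the ion components of $\UU(F(t))$, so that their means equal those of $U$ at every time. Call the result $U^a$, its parameters $c^a,\lambda^a$, and put $G^a=H-c^aP+\lambda^aN$. Then
\begin{gather}
U^a_t=\JJ\nabla G^a(U^a)+\mathcal R,\qquad \|\mathcal R\|\le C\ep^2,\label{app}\\
\|\partial_t^p(U^a-Q)\|_{H^3}+|\partial_t^p(c^a-c_0,\lambda^a-\lambda_{c_0})|\le C_p\eta k^p\qquad(p\ge0).\label{slow}
\end{gather}
We abbreviate $S=\nabla^2G^a(U^a)$, $\pp_1=-\la\nabla P(U^a),\cdot\ra$ and $\pp_2=\la\nabla N(U^a),\cdot\ra$.

\emph{Tangent solutions.} The same finite iteration solves the linearization of Eq.~(\ref{flow}) to any accuracy, starting from any $\delta F$ at any time $t_1\in[0,T]$. The variation of $v$ obeys uniform estimates with a finite loss of derivatives. The variation of $\vartheta_\pm$ costs at most a factor $T$. Differentiating Eq.~(\ref{trunc}), we find that $\zeta=D\UU(F)\delta F$ satisfies
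\begin{equation}
\zeta_t=\JJ\big[S\zeta-c'\nabla P(U^a)+\lambda'\nabla N(U^a)\big]+O_*(\ep^2),\qquad \|\zeta\|+|c'|+|\lambda'|=O_*(1).
\label{tan}
\end{equation}
This holds provided $\delta F(t_1)=O_*(1)$ in $C^{p_0}$, where $p_0$ depends on $D$. By the conservation laws, $\pp_1(\zeta)$ and the means of $\zeta_\pm$ vary only by $O_*(\ep^2)$. Also $\pp_2(\zeta)=O_*(\ep^2)$, since $N=M$ to all orders.

We need tangent vectors that resemble the free sound modes $\ee_{\pm,j}$, whose only nonzero component is $r_\pm=e^{ijky}$, with $j\neq0$. Enlarge $p_0$ to cover the growth of the coefficients of $\UU$. For $\delta F_\pm=e^{ijs}$, the vector $D\UU\,\delta F-\ee_{\pm,j}$ has a localized part $O(|j|^{p_0})$ and an extended part $O((A+k)|j|^{p_0})$. Hence its norm $|\cdot|_1$ and the number $\pp_1(D\UU\,\delta F)$ are both $O((1+AL)|j|^{p_0})$.

The vector $\partial_\kappa\UU$ equals $\partial_cQ$ plus a localized part $O(A)$ and an extended part $O(A^2+Ak)$. Thus $|\partial_\kappa\UU|_1\le C$ and $\pp_1(\partial_\kappa\UU)=-m(c_0)+o(1)$. Constant ion fields are tangent vectors, so we may remove the means from both vectors without affecting these estimates. We then add to the first the multiple of the second that makes $\pp_1$ vanish. The resulting tangent vector $\zeta_{\pm,j}(t_1)$ satisfies
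\begin{equation}
\big|\partial_{t_1}^p(\zeta_{\pm,j}-\ee_{\pm,j})\big|_1\le C_pk^pL(A+k)|j|^{p_0}\qquad(p\ge0).
\label{zeta}
\end{equation}
The exponent $p_0$ does not depend on $p$, because time derivatives fall only on $F(t_1)$.

We use these vectors for $0<|j|\le j_*=L^\delta$, where $\delta>0$ is so small that
\begin{equation}
(A+k)j_*^{\,p_0+2}\le1 .
\label{jstar}
\end{equation}
Each is the value at $t_1$ of a solution of (\ref{tan}) for which $\pp_1$, $\pp_2$ and the means are $O_*(\ep^2)$ throughout $[0,T]$.

\subsection{Full equations}

A direct Gronwall estimate would lose a factor of order $e^{CL}$ or worse over the time $T$. We avoid this loss by treating two parts of the error differently. Its long sound waves are controlled by the tangent solutions. The rest oscillates much faster than $U^a$, and its total wave action is almost conserved.

By orbital stability and the implicit function theorem, we can choose $X(t)$ and $\theta(t)$ so that $z=U-U^a$ satisfies (\ref{orth}). Then $z$ lies in the fixed Hilbert space $Y$ of vectors that satisfy (\ref{orth}) and have ion components of zero mean. We denote its inner product by $(\cdot,\cdot)$. Initially $\|z\|\le C\ep^2$. Suppose that $\|z\|\le\ep$ on $[0,T']$, with $T'\le T$. We shall improve this bound.

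\emph{1. Equation for the error.} Put $H_3(z)=\int(z_++z_-)|z_E|^2$, $\delta c=\dot X-c^a$ and $\delta\lambda=\dot\theta-\lambda^a$. Then
\begin{equation}
z_t=\JJ\big[Sz+\nabla H_3(z)-\delta c\,\nabla P(U)+\delta\lambda\,\nabla N(U)\big]-\mathcal R .
\label{err}
\end{equation}
Differentiating (\ref{orth}) gives $\delta c=\ell_1(z)+O(\ep^2)$ and $\delta\lambda=\ell_2(z)+O(\ep^2)$. The linear functionals $\ell_i$ are bounded on $H^{-1}$ and depend smoothly on $U^a,c^a,\lambda^a$. In particular $\|z_t\|_{H^{-1}}\le C\ep$. Conservation of $P$ and $N$ gives $\pp_i(z)=O_*(\ep^2)$.

On $Y$ define the bounded symmetric form
\[
B_t(z,w)=\la Sz,w\ra+\sum_{i=1,2}\big[\ell_i(z)\pp_i(w)+\pp_i(z)\ell_i(w)+C_1\pp_i(z)\pp_i(w)\big].
\]
By (\ref{coer}) it is uniformly coercive if $C_1$ is large. By (\ref{slow}), $B_t-B_{t'}=O(\eta)$ and $\partial_t^pB_t=O(\eta k^p)$ for $p\ge1$. Equation (\ref{err}) implies
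\begin{equation}
\Omega(z_t,w)=B_t(z,w)+O_*(\ep^2)\|w\|\qquad(w\in Y).
\label{weak}
\end{equation}

\emph{2. Two energy estimates.} For a linear combination $I$ of $H$, $P$ and $N$, let $\EE_I=I(U)-I(U^a)-\la\nabla I(U^a),z\ra$. The identity $\la\nabla I,\JJ\nabla G^a\ra=0$ and its derivative at $U^a$ in the direction $z$ give
\begin{equation}
\dot\EE_I=\big\la\JJ\nabla I(U^a),\nabla H_3(z)-\delta c\,\nabla P(z)+\delta\lambda\,\nabla N(z)\big\ra-\la\nabla^2I(U^a)\mathcal R,z\ra .
\end{equation}
By (\ref{coer}), both $\EE_G$ and $\EE_{G^a}$ lie between $C^{-1}\|z\|^2-O_*(\ep^4)$ and $C\|z\|^2$.

For $I=G^a$ the vector $\JJ\nabla I(U^a)=U_t^a-\mathcal R$ is $O(k)$. The time dependence of $c^a$ and $\lambda^a$ adds terms $O(k\|z\|^2)$. Hence
\begin{equation}
\|z(t)\|^2\le C\|z(t')\|^2+O_*(\ep^3)\qquad\text{for }|t-t'|\le10L .
\label{short}
\end{equation}
Thus $\|z\|^2=O_*(\ep^3)$ for $t\le10L$, and we may assume $T'>10L$. For $I=G$ we obtain instead
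\begin{equation}
|\dot\EE_G|\le C\ep\big(\|z_E\|_{L^2}+\|z\|_{H^{-1}}+\ep^2\big).
\label{long}
\end{equation}
It is therefore enough to improve the bound on $z$ in a weak norm.

\emph{3. Long sound waves.} Let $\zeta$ be the tangent solution through $\zeta_{\pm,j}(t_1)$. Compute $\frac d{dt}\Omega(z,\zeta)$ from Eqs.~(\ref{tan}) and (\ref{err}). The two terms containing $S$ cancel, and all others are $O_*(\ep^2)$. Since $z(0)=O(\ep^2)$, it follows that $\Omega(z(t),\zeta_{\pm,j}(t))=O_*(\ep^2)$ for all $t\le T'$.

Write $w\in Y$ as $w^\sharp+\sum w_{\pm,j}\ee_{\pm,j}$, where the sum contains its sound modes with $0<|j|\le j_*$. Define
\[
\tilde\Omega_t(z,w)=\Omega(z,w^\sharp)-\sum w_{\pm,j}\,\Omega\big(z,\zeta_{\pm,j}(t)-\ee_{\pm,j}\big).
\]
The first term has norm $O(L/j_*)$, and $|w_{\pm,j}|\le\|w\|/\sqrt L$. By (\ref{om}), (\ref{zeta}) and (\ref{jstar}),
\begin{equation}
\Omega(z(t),w)=\tilde\Omega_t(z(t),w)+O_*(\ep^2)\|w\|,\qquad \|\partial_t^p\tilde\Omega_t\|\le C_pk^pL/j_* .
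\label{gap}
\end{equation}

\emph{4. The error has no slow component.} Call a function $g(t)\in Y$ \emph{slow} if it has compact support in $(0,T')$ and $\|\partial_t^pg\|\le C_pk^p$ for all $p$. We claim that
\begin{equation}
\int(z,g)\,dt=O_*(\ep^2)\qquad\text{for slow }g.
\label{noslow}
\end{equation}
Represent $B_t$ and $\tilde\Omega_t$ by operators $B$ and $\tilde\Omega$ acting on the second argument. For slow $w$, Eqs.~(\ref{weak}) and (\ref{gap}) and integration by parts give $\int(z,Bw+\tilde\Omega w_t)\,dt=O_*(\ep^2)$. Choose
\[
w=\sum_{l<p}(-B^{-1}\tilde\Omega\,\partial_t)^lB^{-1}g .
\]
Each factor $\tilde\Omega\,\partial_t$ gains $1/j_*$, so $Bw+\tilde\Omega w_t=g+O(j_*^{-p})$. Taking $p>D/\delta$ proves the claim.

\emph{5. Conservation of action.} Let $\chi$ be a smooth even cutoff, supported in $(-1,1)$ and equal to one near zero. For $L\le t\le T'-L$ put
\begin{equation}
\mathcal A(t)=\int\chi(s/L)\,\Omega\big(z(t+s),z(t)\big)\frac{ds}s .
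\end{equation}
For a superposition of rapidly oscillating normal modes, this is proportional to the sum of their energies divided by their frequencies.

By (\ref{weak}), $|\Omega(z(t+s),z(t))|\le C|s|\ep^2$. The range $|s|<\ep$ thus contributes $O(\ep^3)$, and we remove it before differentiating. By (\ref{weak}) and the symmetry of $B_t$, the derivative of the rest is
\[
\int\chi(s/L)\,\frac{B_{t+s}-B_t}{s}\big(z(t+s),z(t)\big)\,ds+O_*(\ep^3),
\]
where the range $|s|<\ep$ has been restored at a cost $O(\ep^3)$. The singularity at $s=0$ has cancelled. In fact, as a function of $t+s$, the vector $\chi(s/L)s^{-1}[B(t+s)-B(t)]z(t)$ is $\ep$ times a slow function. So the derivative is $O_*(\ep^3)$, by (\ref{noslow}). Also $\mathcal A(L)=O_*(\ep^3)$, by (\ref{short}). Hence
\begin{equation}
\mathcal A(t)=O_*(\ep^3)\qquad(L\le t\le T'-L).
\label{act}
\end{equation}

\emph{6. The action controls a weak norm.} Fix $t_0\in[3L,T'-3L]$. Take cutoffs $\psi_1,\psi_2,\dots$ varying on the scale $L$ and supported in $|t-t_0|<L$. Let $\psi_1=1$ for $|t-t_0|\le L/2$, and let $\psi_{l+1}=1$ on the support of $\psi_l$. Put $z_l=\psi_lz$.

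Let $\Lambda$ be the Fourier multiplier in time with symbol $1/\max(k,|\omega|)$, and put $\|z_l\|_*^2=\int(z_l,\Lambda z_l)\,dt$. Since $\Lambda(\omega)\le(1+|\omega-\omega'|/k)\Lambda(\omega')$, multiplication by a smooth operator function of $(t-t_0)/L$ with compact support is bounded in this norm.

Use $w=\psi_l\Lambda z_l$ in Eq.~(\ref{weak}) and integrate in time. With (\ref{gap}) this gives
\begin{equation}
\int B_t(z_l,\Lambda z_l)\,dt=\int\Omega(\Lambda\partial_tz_l,z_l)\,dt-\int\tilde\Omega_t(\dot\psi_lz_{l+1},\Lambda z_l)\,dt+O_*(\ep^3).
\label{pos}
\end{equation}
The left side is at least $C^{-1}\|z_l\|_*^2$, because $B_t$ is the coercive form $B_{t_0}$ plus a slowly varying form of size $\eta$. The last integral is at most $Cj_*^{-1}\|z_{l+1}\|_*^2$.

The symbol of $\Lambda\partial_t$ is $i\,{\rm sgn}\,\omega$ plus a bounded function supported in $|\omega|\le k$. Its kernel, acting on $z_l(t+s)$, is therefore $1/(\pi s)$ plus a function that is smooth on the scale $L$. The difference $\psi_l(t)[\psi_l(t+s)-\psi_l(t)\chi(s/L)]/s$ is also smooth on that scale. By (\ref{noslow}), the first integral on the right of Eq.~(\ref{pos}) equals $\pi^{-1}\int\psi_l^2\mathcal A\,dt+O_*(\ep^3)$. With (\ref{act}) we obtain
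\[
\|z_l\|_*^2\le Cj_*^{-1}\|z_{l+1}\|_*^2+O_*(\ep^3).
\]
Trivially $\|z_l\|_*^2\le CL^2\ep^2$. Iterating more than $D/\delta$ times gives $\|z_1\|_*^2=O_*(\ep^3)$.

\emph{7. Conclusion of the proof.} Average $z$ smoothly over a time $\rho\le1$ around $t_0$. By the Cauchy--Schwarz inequality in $\omega$, the average has norm at most $C\|z_1\|_*/\rho$. It differs from $z(t_0)$ by at most $C\rho\ep$ in $H^{-1}$. The choice $\rho=\ep^{1/4}$ gives $\|z(t_0)\|_{H^{-1}}=O_*(\ep^{5/4})$. Interpolation with $H^1$ gives $\|z_E(t_0)\|_{L^2}=O_*(\ep^{9/8})$.

Now integrate (\ref{long}) from $t=3L$, and use (\ref{short}) near the two ends of the interval. The result is
\[
\|z\|^2\le CL^{C_0}\ep^{17/8}\qquad\text{on }[0,T'].
\]
Since $C_0$ does not depend on $D$, we may take $D>8C_0$. Then $\|z\|\le\ep/2$ for large $L$. By continuity $\|z\|\le\ep$ on all of $[0,T]$, and the theorem is proved. \hfill$\square$

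\medskip
We apply the theorem to the standing wave $n=2A\cos(kx+s_0)$, whose energy is $\eta^2$. Let $\Pi_j$ be the acoustic energy of $U-Q$ at the wavevectors $\pm jk$, divided by $\eta^2$. By (\ref{main}), the sequence $(\Pi_j)_{j\ge1}$ agrees with that of the reduced model up to $o(1)$ in $\ell^1$, uniformly for $\tau\le\tau_0$. The results of \S IV\,A then give three regimes as $k\to0$.

(i) For $1<\alpha<2$, that is $A\ll k$, there is no transfer on this time scale. We have $\Pi_1\to1$ and $\sum_{j\ge2}\Pi_j\to0$ on every bounded interval of $\tau$.

(ii) For $A=\mu k$, steepening and dispersion are comparable. The limiting spectrum is that of Eq.~(\ref{burg}) with $k/A=1/\mu$, for as long as its solutions are smooth. The amplitude of the second harmonic initially grows at the rate $|\gamma_\pm|/2$, so a finite fraction of the energy leaves the fundamental.

(iii) For $1/2<\alpha<1$, that is $A\gg k$, the wave steepens freely. Fubini's expansion of a simple wave \cite{fub} in Bessel functions gives, for every $\tau<\tau_*$,
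\begin{equation}
\Pi_j\to\Pi_j^\infty=\frac12\sum_\pm\left[\frac{2J_j(j\tau_\pm)}{j\tau_\pm}\right]^2,\qquad \tau_\pm=|\gamma_\pm|\tau .
\label{spec}
\end{equation}
Integrating $(\partial_su_\pm)^2$ along characteristics gives the mean square mode number of this spectrum,
\begin{equation}
\sum_jj^2\Pi_j^\infty=\sum_\pm\frac1{\sqrt{1-\tau_\pm^2}\,\big(1+\sqrt{1-\tau_\pm^2}\big)} .
\end{equation}
It diverges at the breaking time
\begin{equation}
t_*=\frac{2\pi m(c_0)}{M\max|\Delta_\pm'(c_0)|}\,\frac1{Ak^2}.
\end{equation}
As $\tau\to\tau_*$, the wave that breaks first has moved the fraction $1-4J_1(1)^2\approx0.225$ of its energy out of the fundamental. Since $J_j(j)\sim{\rm const}\cdot j^{-1/3}$, its spectrum acquires a tail proportional to $j^{-8/3}$.

\section{Concluding remarks}

Reference \cite{eor} concluded from simulations that one soliton and ion-acoustic radiation suffice to drive energy transfer. We have proved a statement of this kind for the full Zakharov equations, and have found the threshold, the time scale and the spectrum of the transfer. The threshold amplitude is proportional to $k$, so it vanishes for long waves. Neither destruction of the soliton nor chaotic oscillation of its width is needed. The soliton lends the sound a nonlinearity and is left intact.

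The theorem has definite limits. It needs prepared data, although the preparation changes the radiation only by a relative amount $O(k)$. It allows arbitrarily slow solitons but not $c_0=0$, where reflection is resonant, so it does not describe the particular runs of Ref.~\cite{eor}. Regime (i) says nothing about times much longer than $1/(Ak^2)$. In regime (iii) the limit $k\to0$ is taken before $\tau\to\tau_*$, and the exact solution remains smooth. The scales reached are thus arbitrarily small compared with the initial wavelength, but still large compared with the soliton. Whether the transfer continues past $t_*$, down to the soliton width, remains open.

\end{document}
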